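\documentclass[doublecol]{epl2}
\usepackage{amsmath}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}

\title{Hawking radiation in a Bose-Einstein mixture without exchange symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Hawking radiation in an asymmetric mixture}
\institute{}

\pacs{04.62.+v}{Quantum fields in curved spacetime}
\pacs{03.75.Mn}{Multicomponent condensates}
\pacs{04.70.Dy}{Quantum aspects of black holes}

\abstract{
We study the Hawking emission of a one-dimensional mixture of
Bose-Einstein condensates with arbitrary masses, couplings, potentials
and flow profile, when only the polarization waves see a horizon. We
show that such a horizon in general also radiates ordinary sound. At
low frequency the share of each channel is fixed exactly by the states
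of the mixture far from the horizon. The profile enters only through a
common factor, which we determine. For two components with uniform
couplings and a common upstream velocity, the share of sound vanishes
if and only if the composition is the same on both sides. The same law
governs the correlation signal and the entanglement. For a family of
smooth horizons we also obtain the spectrum of every channel at finite
frequency.}

\begin{document}

\maketitle

A stationary flow which turns from subsonic to supersonic traps sound
as a black hole traps light \cite{Unr81}, and it should emit the analog
of Hawking radiation \cite{Haw75}. Bose-Einstein condensates have become
a major testing ground for this idea. The emission follows from
Bogoliubov theory with no appeal to gravity \cite{Mac09,Rec09}, it
leaves a characteristic pattern in the density correlations
\cite{Bal08}, and its observation has been reported \cite{Ste16,Nov19}.

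A mixture of two condensates has two sound velocities and can mimic a
spacetime with two metrics \cite{Vis05}. Larr\'e and Pavloff
\cite{Lar13} used this freedom to build a horizon for the slow
(polarization) waves alone. For a symmetric mixture crossing a step in
the inter-species coupling they found a block diagonal $S$ matrix,
computed the Hawking temperature and the gray-body factor, and showed
that only polarization waves are emitted. Later studies added a coherent
coupling \cite{Syu22,Syu23,Ber24} and treated smooth horizons
numerically \cite{Ber24}. In all these works density and polarization
decouple, so that one deals with a single field. For a single field the
low-frequency scattering by a general profile is known, both in the
hydrodynamic approximation \cite{And14} and, from the work of Coutant
and Weinfurtner \cite{Cou18}, with the full Bogoliubov dispersion. The
decoupling is however lost for generic populations, masses or
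potentials. To our knowledge, the emission of a horizon which mixes the
branches has not been determined.

Here we solve this problem at low frequency, for any number $N$ of
components and any profile. Our main result is the branching law
(\ref{law}). Its explicit consequences for binary mixtures are given by
eqs.~(\ref{R})--(\ref{step}), and it is complemented at finite frequency
by eq.~(\ref{exact}). We set $\hbar=1$ and start from
\begin{equation}\label{gp}
\rmi\,\partial_t\hat\psi_\sigma=\Big[-\frac{\partial_x^2}{2m_\sigma}
+U_\sigma(x)+\sum_{\tau}g_{\sigma\tau}(x)\,\hat n_\tau\Big]\hat\psi_\sigma\,,
\end{equation}
where $\sigma,\tau=1,\dots,N$ and $g$ is a real symmetric matrix. The
background is any stationary classical solution whose densities
$n_\sigma(x)$ are continuous and bounded away from zero. Its velocities
are $v_\sigma=J_\sigma/n_\sigma$, with constant currents $J_\sigma$. We
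take $g$ piecewise continuous, and suppose that $g$ and the $n_\sigma$
converge exponentially upstream ($x\to-\infty$, index $u$) and
downstream ($x\to+\infty$, index $d$). We regard $m$, $n$, $v$ as
diagonal matrices and define
\begin{equation}
M=m/n\,,\qquad K=1/(4mn)\,,\qquad \Lambda=g-Mv^2 .
\end{equation}

Let $\rho$ and $\theta$ be the $N$-component vectors of density and
phase fluctuations, with time dependence $\rme^{-\rmi\omega t}$. It is
convenient to trade $\theta$ for the fluctuations of the currents,
$j=v\rho+M^{-1}\theta'$, and of the chemical potentials,
$h=\rmi\omega\theta$. The linearized continuity and Bernoulli equations
then read, without further approximation,
\begin{equation}\label{sys}
L\rho=h-Mv\,j,\quad j'=\rmi\omega\rho,\quad h'=\rmi\omega M(j-v\rho),
\end{equation}
where
\begin{equation}
L=-\frac1n\,\partial_x\,\frac{n}{4m}\,\partial_x\,\frac1n+\Lambda(x)\,.
\end{equation}
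In the variables $\rho/n$, $(n/4m)(\rho/n)'$, $j$ and $h$ this is a
first-order system of size $4N$ which is regular at $\omega=0$. At that
frequency the $2N$-vector $X=(j,h)$ \emph{is independent of $x$}. Define
\begin{align}
(X|\tilde X)&=j^\dagger\tilde h+h^\dagger\tilde j\,,\\
W(\rho,\tilde\rho)&=\Big(\frac{\rho}{n}\Big)^{\!\dagger}\frac{n}{4m}
\Big(\frac{\tilde\rho}{n}\Big)'
-\Big(\frac{\rho}{n}\Big)'^{\dagger}\frac{n}{4m}\,\frac{\tilde\rho}{n}\,.
\end{align}
Since $W'=(L\rho)^\dagger\tilde\rho-\rho^\dagger L\tilde\rho$,
eqs.~(\ref{sys}) show that
\begin{equation}\label{flux}
\cF=(X|\tilde X)-\rmi\omega\,W(\rho,\tilde\rho)
\end{equation}
is constant for any two solutions with the same real $\omega$. For a
single solution $\cF$ is the energy flux. A mode carrying one quantum
per unit time has $|\cF|=\omega$, and its norm has the sign of $\cF$
times its group velocity.

In a homogeneous region a plane wave of wavevector $q$ and phase
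velocity $w=\omega/q$ has $j=w\rho$, $h=M(w-v)j$, and
\begin{equation}\label{disp}
[P(w)-Kq^2]\,\rho=0\,,\qquad P(w)=M(w-v)^2-g\,.
\end{equation}
We define the black hole configuration by three conditions.

(i) The matrix $\Lambda_u$ is positive definite, and so is
$g_d-M_d(v_d-u_0)^2$ for some $u_0>0$. The matrix $\Lambda_d$ is
invertible and has exactly one negative eigenvalue. In other words, the
upstream flow is subsonic, the downstream fluid is stable in a frame
moving at $u_0$, and one of its branches is supersonic.

(ii) On each side the $2N$ roots of $\det P(w)$, which are the
velocities of the long waves, are distinct.

(iii) The equation $L\rho=0$ has no nonzero square-integrable solution.
This only excludes a bound state embedded in the continuum of $L$. We
check it below for all step configurations.

We now list the channels, setting $u_0=0$ upstream. The matrix $P(w)$ is
negative at $w=u_0$ and positive at large $|w|$. Its determinant, of
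degree $2N$, thus has $N$ roots $w_i$ on each side of $u_0$. Let $j_i$
be the real null vectors and $X_i=(j_i,M(w_i-v)j_i)$. For $i\neq l$,
\begin{equation}
(X_i|X_l)=\frac{j_i\cdot[P(w_i)-P(w_l)]j_l}{w_i-w_l}=0\,.
\end{equation}
Also $(X_i|X_i)=j_i\cdot P'(w_i)j_i$ has the sign of $w_i-u_0$, because
the convex function $j_i\cdot P(w)j_i$ is negative at $u_0$ and zero at
$w_i$. We normalize $(X_i|X_i)=\pm1$ and call $E^\pm_\alpha$
($\alpha=u,d$) the two $N$-dimensional spaces spanned by the $X_i$ of
each sign. Upstream, $E_u^+$ is ingoing and $E_u^-$ is outgoing.
Downstream, $E_d^+$ is outgoing. The eigenvalues of $P(w)$ cross zero
in the same direction at all roots below $u_0$, and $P(0)=-\Lambda_d$,
so exactly one root lies in $(0,u_0)$. This is the Hawking partner
$X_*$, which is outgoing and has negative norm. The other $N-1$ waves of
$E_d^-$ are ingoing.

The remaining solutions at $\omega=0$ obey $(\Lambda+Kq^2)\rho=0$.
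Upstream, $N$ of them decay and $N$ grow. Downstream, $N-1$ decay, $N-1$
grow, and two oscillate:
\begin{equation}\label{short}
\rho=\frac{\alpha_\pm}{\sqrt{2k}}\;e\;\rme^{\pm\rmi kx},\qquad
(\Lambda_d+K_dk^2)\,e=0\,,
\end{equation}
with $k>0$, $e$ real and $e\cdot K_de=1$. By eq.~(\ref{disp}) their
group velocity is $2k^2/(e\cdot P'(0)e)$, which is negative by the same
convexity argument. Both short waves are thus ingoing. At small $\omega$
they carry $\cF\simeq\pm\omega|\alpha_\pm|^2$, so the one at $+k$ has
negative norm. We call it $d2$, and the other one $d1$.

Up to a first threshold $\omega_*$ there are therefore $2N+1$ ingoing
and $2N+1$ outgoing channels, with one negative norm in each set.
Conservation of (\ref{flux}) gives $S^\dagger\eta S=S\eta S^\dagger=\eta$,
where $\eta$ is the diagonal matrix of the signs of the norms. In the
ingoing vacuum the $2N$ outgoing channels of positive norm have
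occupations $\cN_i=|S_{i,d2}|^2$, and the partner has
$\cN_*=|S_{*,d2}|^2-1=\sum_i\cN_i$ \cite{Mac09,Rec09}.

The form $(X|X)$ is negative on $E_u^-$ and positive on $E_d^+$, so
these two spaces are complementary. Hence there is a unique set of $2N$
real numbers $t_i$ such that
\begin{equation}\label{t}
X_0\equiv\sum_{i\in E_u^-}t_iX_i=X_*+\sum_{i\in E_d^+}t_iX_i\,.
\end{equation}
The multiples of $X_0$ are the only vectors which are purely outgoing on
both sides. Computing $(X_0|X_0)$ from each expression gives
$\sum_it_i^2=1$. The $t_i$ involve only the two asymptotic states. Our
main result is that, \emph{for every flow obeying} (i)--(iii),
\begin{equation}\label{law}
\frac{\cN_i(\omega)}{\cN_*(\omega)}=t_i^2+O(\omega)\,,\qquad
\lim_{\omega\to0}\omega\,\cN_*=\Theta\equiv\frac{1}{\cI(X_0)^2}\,.
\end{equation}
Here $\cI$ is the linear form
\begin{equation}\label{I}
\cI(X)=\int_{-\infty}^{+\infty}\rmd x\;f(x)\cdot\big[h-M(x)v(x)\,j\big]\,,
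\end{equation}
where the integral is averaged over its upper limit, and $f$ is the
bounded solution of $Lf=0$, normalized by
\begin{equation}\label{f}
f(x)\simeq\sqrt{2/k}\;e\,\cos(kx+\delta)\qquad(x\to+\infty)\,.
\end{equation}
In the exceptional case $\cI(X_0)=0$ one has $\Theta=\infty$, and the
first relation (\ref{law}) still holds wherever $S$ exists.

The derivation uses one standard tool, the conjugation lemma
\cite{Met05}. If $A(x,\omega)$ is analytic in $\omega$ and converges
exponentially as $x\to\pm\infty$, uniformly near $\omega=0$, then on
each half-line the solutions of $Y'=AY$ are obtained from those of the
limiting system by an invertible matrix $1+O(\rme^{-\epsilon|x|})$,
which is analytic for small $\omega$. The long waves are analytic in
$\omega$ by (ii) and (\ref{disp}). So are the short waves, which are
simple roots, and the spaces of decaying solutions, which are spectrally
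separated from the rest. Each of these waves thus extends to an exact
solution on its half-line, analytic at $\omega=0$.

We first construct $f$. Among the $2N$ independent solutions of $Lf=0$,
those decaying upstream form a space of dimension $N$, and those bounded
downstream a space of dimension $N+1$. The two spaces must intersect. In
the intersection $W(f,f)$ is constant and vanishes at $-\infty$, so
$|\alpha_+|=|\alpha_-|$. By (iii), $\alpha_+=0$ then implies $f=0$. The
intersection is therefore one-dimensional and is spanned by a real
function, which can be normalized as in (\ref{f}).

Next take any bounded solution of (\ref{sys}) at $\omega=0$. Multiplying
the first equation by $f$ and integrating gives
\begin{equation}
\int_{-\infty}^{x}\rmd x'\,f\cdot(h-Mvj)=-W(f,\rho)\big|_x\,.
\end{equation}
Far downstream $\rho$ is a constant plus the two waves (\ref{short}).
The constant contributes an oscillating term to $W$, which averages to
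zero. What remains is
\begin{equation}\label{green}
\cI(X)=-\rmi\big(\rme^{-\rmi\delta}\alpha_+-\rme^{\rmi\delta}\alpha_-\big)\,.
\end{equation}

Now look for a solution at small $\omega$ in which $d2$ is the only
ingoing wave. Matching at $x=0$ gives $4N$ linear equations, analytic in
$\omega$, for $4N+1$ coefficients: $\alpha_+$, the $2N+1$ outgoing
amplitudes and the $2N-1$ decaying ones. At $\omega=0$ the vector $X$ is
constant and outgoing on both sides, so $X=\lambda X_0$, where $\lambda$
is the amplitude of the partner. Equation (\ref{green}) gives
\begin{equation}\label{alpha}
\alpha_+=\rmi\,\rme^{\rmi\delta}\,\lambda\,\cI(X_0)\,.
\end{equation}
If $\lambda=0$, then $\alpha_+=0$ and $\rho$ is a decaying solution of
$L\rho=0$, which vanishes by (iii). The kernel of the matching matrix is
thus one-dimensional at $\omega=0$. The matrix has full rank, and the
solution with $\lambda=1$ continues analytically in $\omega$. A long
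wave carrying one quantum per unit time has $X\simeq\sqrt\omega\,X_i$, so
\begin{equation}\label{col}
S_{i,d2}=\frac{t_i+O(\omega)}
{\sqrt\omega\,\big[\rmi\,\rme^{\rmi\delta}\cI(X_0)+O(\omega)\big]}\,,
\end{equation}
where the denominator is common to all channels and $t_*=1$ for the
partner. This proves (\ref{law}).

Equation (\ref{t}) has a simple reading. It describes a wave $X_*$
hitting a sharp interface across which $j$ and $h$ are continuous, as in
the subsonic scattering of phonons by a step \cite{Wat08}. For $N=1$ it
gives the familiar transmission $4Z_uZ_d/(Z_u+Z_d)^2$, with $Z=mc/n$ and
$c$ the speed of sound. This case is implicit in the formulas of
ref.~\cite{Cou18}, from which we also borrow the idea of using a
regularized integral of the zero mode. For $N\geq2$, eq.~(\ref{law})
says that no shaping of the horizon can change the way in which the
low-frequency radiation is shared among the branches.

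When $\cI(X_0)\neq0$, eq.~(\ref{alpha}) shows that no purely outgoing
solution exists at $\omega=0$. All scattering solutions are then
analytic, and the rest of the $S$ matrix follows. For an ingoing long
wave $l$, let $X^{(l)}$ be the unique vector with amplitude 1 on $l$,
and 0 on the other ingoing long waves and on the partner. Since
$\alpha_\pm=0$, eq.~(\ref{green}) shows that the $S_{i,l}(0)$ are the
outgoing components of $X^{(l)}-X_0\,\cI(X^{(l)})/\cI(X_0)$. The
function $F(\omega)=\omega|S_{i,d2}|^2$ is real analytic at $0$. Complex
conjugation of (\ref{sys}) reverses $\omega$ and exchanges the short
waves, so $\omega|S_{i,d1}|^2=F(-\omega)$. Inserting both in
$S\eta S^\dagger=\eta$ determines $F'(0)$:
\begin{equation}\label{gray}
\cN_i=\frac{\Theta\,t_i^2}{\omega}-\frac{\Gamma_i}{2}+O(\omega),\quad
\Gamma_i=1-\sum_lS_{i,l}(0)^2,
\end{equation}
the sum running over the ingoing long waves. A fit to a gray-body law,
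as in ref.~\cite{Lar13}, thus gives the factor $\Gamma_i$ and the
temperature $\Theta t_i^2/\Gamma_i$. For a symmetric mixture at uniform
velocity $V$, the condition $\cI(X)=0$ reduces to $h=MVj$ in the
polarization sector. The reflection amplitude is then $(c-V)/(c+V)$,
with $c$ the upstream polarization velocity, and one recovers
$\Gamma=4Vc/(c+V)^2$.

The argument also covers $r$ supersonic branches with distinct
wavevectors $k_1,\dots,k_r$. Each partner gives a vector $X_{0,b}$ and a
column of a matrix $t$, with $t^Tt=1$. The same counting gives $r$ real
zero modes
$f_b\simeq\sum_c\sqrt{2/k_c}\,e_c\,{\rm Re}(U_{cb}\rme^{\rmi k_cx})$.
Their mutual Wronskians vanish, so $U^\dagger U$ is real and $U$ can be
chosen unitary. Equation (\ref{alpha}) becomes
$I\lambda=-\rmi\,U^\dagger\alpha_+$, where $I_{bb'}$ is the integral
(\ref{I}) for $f_b$ and $X_{0,b'}$. If $I$ is invertible, summing over
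the $r$ ingoing waves of negative norm gives
$\omega\cN_i\to[t\,(I^TI)^{-1}t^T]_{ii}$.

We return to one horizon and specialize to two components. We call
polarization $(p)$ the slow branch and sound $(s)$ the fast one. For
$g_{12}>0$ the two densities oscillate in antiphase in the first and in
phase in the second. Let $X_p$ and $X_s$ be the outgoing upstream waves.
The only ingoing long wave downstream is a sound wave $X_{\rm in}$, and
$X_0=t_pX_p+t_sX_s$ is orthogonal to it. The ratio of sound to
polarization quanta emitted outside the black hole therefore tends, as
$\omega\to0$, to
\begin{equation}\label{R}
R=\frac{t_s^2}{t_p^2}=\frac{(X_{\rm in}|X_p)^2}{(X_{\rm in}|X_s)^2}\,.
\end{equation}
Suppose first that the two components share a velocity $v_u$ upstream
and a velocity $v_d$ downstream. The speeds $c_\alpha^{(p,s)}$ are then
the eigenvalues of
$C_\alpha=(M_\alpha^{-1/2}g_\alpha M_\alpha^{-1/2})^{1/2}$. In terms of
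its unit eigenvectors, $j_i=M_\alpha^{-1/2}\varepsilon_i/\sqrt{2c_i}$.
Since $M_\alpha=v_\alpha\,m/J$, eq.~(\ref{R}) becomes
\begin{equation}\label{Rphi}
R=\frac{c_u^{(s)}}{c_u^{(p)}}
\left(\frac{v_uc_u^{(p)}+v_dc_d^{(s)}}{v_uc_u^{(s)}+v_dc_d^{(s)}}\right)^{\!2}
\tan^2\varphi\,,
\end{equation}
where $\varphi$ is the angle between the slow eigenvectors of $C_u$ and
$C_d$. The purely polarized emission of ref.~\cite{Lar13} belongs to the
case $\varphi=0$.

In most experiments the couplings are uniform and the horizon is created
by a potential. The components then need not share a velocity on both
sides. Let $g$ be constant with $g_{12}\neq0$, and let both components
have the upstream velocity $V>0$. We claim that \emph{$R=0$ if and only
if $n_1/n_2$ takes the same value upstream and downstream}, that is, if
and only if the downstream velocities $v_1$ and $v_2$ are equal. If they
are equal, $C_d$ is proportional to $C_u$ and $\varphi=0$. For the
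converse, write $c=c_u^{(p)}$, let $w<0$ be the velocity of
$X_{\rm in}$, and set
$\beta_\sigma=m_\sigma j_{{\rm in},\sigma}\,j_{p,\sigma}/J_\sigma$. These
two numbers are nonzero because $g_{12}\neq0$. Evaluating
$j_{\rm in}\cdot g\,j_p$ with each of the two mode equations gives
\begin{equation}
\sum_\sigma\beta_\sigma\big[v_\sigma(v_\sigma-w)^2-Vc^2\big]=0\,,
\end{equation}
whereas $(X_{\rm in}|X_p)=0$ reads
\begin{equation}
\sum_\sigma\beta_\sigma\big[v_\sigma(v_\sigma-w)+Vc\big]=0\,.
\end{equation}
Both can hold only if $\zeta(v_1)=\zeta(v_2)$, where
$\zeta(v)=(vY^2-Vc^2)/(vY+Vc)$ and $Y=v-w>0$. The numerator of $\zeta'$
is $v^2Y^2+VcY(Y+2v)+Vc^2(Y+v)$, which is positive. Hence $v_1=v_2$.

For equal masses in a common potential this criterion is very
restrictive. If both densities are multiplied by the same factor across
the horizon, the stationary equations
$mv_\sigma^2/2+U+\sum_\tau g_{\sigma\tau}n_\tau={\rm const}$ require
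$(g_{11}-g_{12})n_1=(g_{22}-g_{12})n_2$. At any other composition the
horizon radiates sound. In particular, for $g_{11}=g_{22}$ it does so at
every nonzero population imbalance.

The factor $\Theta$ depends on the profile. We compute it for the
natural extension of the model of ref.~\cite{Lar13}: equal masses $m$,
uniform but arbitrary densities, a common velocity $V$, and a step
between two arbitrary coupling matrices. Condition (iii) holds for any
step at uniform densities. Indeed $(f\cdot Kf')'=f'\cdot Kf'+f\cdot\Lambda f$
is positive on the decaying solutions of either side, so a bound state
would need $f\cdot Kf'$ to be both positive and negative at $x=0$.
Rescale $\rho$ and $j$ by $M^{1/2}$, and $h$ by $M^{-1/2}$, so that
$L=-\partial_x^2/4m^2+C_\alpha^2-V^2$. Then
$k=2m(V^2-[c_d^{(p)}]^2)^{1/2}$. Define
\begin{equation}
\chi(c)=2m\sqrt{c^2-V^2},\quad
y=\frac{c+V}{c+c_d^{(s)}},\quad z=\frac{1}{\chi+\chi_d},
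\end{equation}
with $\chi_d=\chi(c_d^{(s)})$. A bar denotes the average of a function
of $c$ over $c_u^{(p)}$ and $c_u^{(s)}$, with weights $\cos^2\varphi$
and $\sin^2\varphi$. If $\varepsilon$ is the slow unit eigenvector of
$C_d$, the zero mode is, up to normalization,
\begin{equation}
f=\begin{cases}
\rme^{\chi x}z\,\varepsilon\,,&x<0,\\[2pt]
\big[\bar z\cos kx+\frac{\overline{\chi z}}{k}\sin kx
+(z-\bar z)\,\rme^{-\chi_dx}\big]\varepsilon\,,&x>0,
\end{cases}
\end{equation}
where unbarred functions are evaluated at $C_u$. Its averaged integral
is $[(\chi^{-1}-\bar z)/\chi_d+\overline{\chi z}/k^2]\,\varepsilon$.
Equation (\ref{t}) gives $h_0=-C_uj_0$ and
$j_0\propto(C_u+C_d)^{-1}\varepsilon\propto(C_u+c_d^{(s)})^{-1}\varepsilon$.
The normalization of $j_0$ cancels in $\Theta t_p^2$. Normalizing $f$ by
(\ref{f}), we obtain
\begin{equation}\label{step}
\begin{split}
\Theta\,t_p^2&=\frac{c_u^{(p)}\cos^2\varphi}{(c_u^{(p)}+c_d^{(s)})^2}\;
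\frac{k^2\bar z^2+(\overline{\chi z})^2}{4m^2k\,D^2}\,,\\
D&=\frac{\overline{y/\chi}-\bar y\,\bar z}{\chi_d}
+\frac{\bar y\;\overline{\chi z}}{k^2}\,.
\end{split}
\end{equation}
One has $0<y<1$, and also $y/\chi\geq z$, which is equivalent to
$(c+V)(c_d^{(s)}+V)\geq(c-V)(c_d^{(s)}-V)$. Hence $D>0$, and $\Theta$ is
finite for all these steps. At $\varphi=0$, eq.~(\ref{step}) reduces to
\begin{equation}
\Theta\,t_p^2=2mc_u\,\frac{c_u-V}{c_u+V}\;
\frac{(V^2-c_d^2)^{3/2}}{c_u^2-c_d^2}\,,
\end{equation}
with $c_\alpha=c_\alpha^{(p)}$. This is exactly the product
$\Gamma k_{\rm B}T_{\rm H}$ of ref.~\cite{Lar13}.

The emission of sound is not confined to low frequencies. To show this,
consider uniform densities and velocities, arbitrary masses, and
\begin{equation}\label{prof}
g(x)=g_u-\frac{\gamma\,\nu\nu^T}{1+\rme^{-x/\ell}}\,,
\end{equation}
where $\nu$ is a real vector and the potentials compensate the change of
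$g$. For $0<\omega<\omega_*$, let $p_l$ and $q_i$ be the ingoing and
outgoing real wavevectors of both sides, assumed all distinct. With
$s(q)=\sinh(\pi\ell q)$, we find for any width $\ell$
\begin{equation}\label{exact}
|S_{i,l}|^2=\prod_{l'\neq l}\left|\frac{s(q_i-p_{l'})}{s(p_l-p_{l'})}\right|
\prod_{i'\neq i}\left|\frac{s(p_l-q_{i'})}{s(q_i-q_{i'})}\right| .
\end{equation}
We use the classical Mellin-Barnes method. Hypergeometric solutions of
this kind were applied to a horizon in a dielectric in
ref.~\cite{Tre24}. The point here is that a modulation of rank one makes
the method available for any number of coupled components.

Let $\cD_\alpha(q)=q^2(g_\alpha+Kq^2)-M(\omega-vq)^2$ and
$\Delta_\alpha=\det\cD_\alpha$. These two determinants have degree $4N$
and the same leading coefficient. The vector
$b(q)={\rm adj}(\cD_u)\,\nu={\rm adj}(\cD_d)\,\nu$ satisfies
$\gamma q^2\,\nu\cdot b=\Delta_u-\Delta_d$. Eliminating $j$ and $h$ from
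(\ref{sys}) gives, with $\hat q=-\rmi\partial_x$,
\begin{equation}\label{red}
\cD_u(\hat q)\rho=\gamma\,\hat q^2\Big[\frac{\nu\,(\nu\cdot\rho)}
{1+\rme^{-x/\ell}}\Big].
\end{equation}
The integral $\rho=\gamma\int\rmd q\,\Psi q^2b\,\rme^{\rmi qx}$ solves
this equation if
\begin{equation}\label{rec}
(\Psi\Delta_u)(q-\rmi/\ell)=-(\Psi\Delta_d)(q)
\end{equation}
and if the contour can be lowered by $\rmi/\ell$ without meeting a pole
of $\Psi\Delta_u$. Call a root of $\Delta_u$ or $\Delta_d$ allowed if it
is outgoing, decaying, or equal to $p_l$. There are $4N+1$ allowed
roots, and $4N-1$ others. Take for $\Psi$ the product of one factor per
root $\kappa$:
\begin{equation}
\begin{array}{ll}
\Gamma\big(\pm\rmi\ell(q-\kappa)\big)&\text{if $\kappa$ is allowed},\\[2pt]
1/\Gamma\big(1\mp\rmi\ell(q-\kappa)\big)&\text{otherwise}.
\end{array}
\end{equation}
Here $\Gamma$ is Euler's function, and the upper (lower) signs apply to
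the roots of $\Delta_d$ ($\Delta_u$). The relation
$\Gamma(1+z)=z\Gamma(z)$ gives (\ref{rec}), the sign being negative
because $4N+1$ is odd. By Stirling's formula $\Psi$ decays like a power
times $\rme^{-\pi\ell|q|}$ in horizontal strips. Integrate along the
real axis, passing below the allowed real roots of $\Delta_d$ and above
those of $\Delta_u$. The poles of $\Psi\Delta_u$ below the contour lie
at $\kappa-\rmi n/\ell$ with $n\geq1$, so the required shift is
legitimate. At large $|x|$ only the residues at the allowed real roots
survive, and $\rho$ is the desired scattering solution.

By (\ref{flux}) a plane wave carries
$\cF=\omega\,\rho^\dagger\cD_\alpha'\rho/q^2$. At a simple root
${\rm adj}(\cD_\alpha)$ has rank one, so
$b\cdot\cD_\alpha'b=(\nu\cdot b)\Delta_\alpha'$. The flux in the channel
$\kappa$ is therefore, up to a common factor, the limit of
$|q-\kappa|\,|\Psi^2\Delta_u\Delta_d|$ as $q\to\kappa$ along the real
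axis. On this axis each pair of complex conjugate roots contributes a
constant to $|\Psi^2\Delta_u\Delta_d|$. Using
$|\Gamma(\rmi\xi)|^2=\pi/(\xi\sinh\pi\xi)$ for the real roots, we get
\begin{equation}
|\Psi^2\Delta_u\Delta_d|\propto
\left|\frac{\prod_{l'\neq l}s(q-p_{l'})}{s(q-p_l)\prod_is(q-q_i)}\right| .
\end{equation}
The ratio of the residues at $q_i$ and at $p_l$ is (\ref{exact}).

Take for instance $N=2$, with only $g_{11}$ modulated and
$g_{12}\neq0$. A common root of $\Delta_u$ and $\Delta_d$ would require
$\cD_{22}=0$, and then $\Delta_u=-q^4g_{12}^2\neq0$ since $q=0$ is not a
root. No factor of (\ref{exact}) vanishes, so \emph{sound is emitted at
every frequency} $0<\omega<\omega_*$. In the limit $\omega\to0$,
eq.~(\ref{exact}) gives
\begin{equation}
\omega\,\cN_i\to\frac{\tanh(\pi k\ell)}{2\pi\ell}\,
\frac{\prod_l|w_i^{-1}-w_l^{-1}|}{\prod_{i'\neq i}|w_i^{-1}-w_{i'}^{-1}|}\,,
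\end{equation}
where $l$ runs over the ingoing long waves and $i'$ over the outgoing
ones, partner included. The width appears only in a factor common to all
channels, as (\ref{law}) requires.

We now turn to the two-body signal, for a general profile with
$\cI(X_0)\neq0$. Two distinct outgoing channels $i$ and $i'$ contribute
to the normally ordered correlation of the $N$ densities the term
\begin{equation}
\int_0^{\omega_*}\frac{\rmd\omega}{2\pi}\,G_{ii'}(\omega)\,
\rme^{\rmi(q_ix-q_{i'}x')}+{\rm c.c.},
\end{equation}
where $G_{ii'}=S_{i,d2}S_{i',d2}^*\,\rho_i\rho_{i'}^\dagger$ and
$\rho_i\simeq\sqrt\omega\,j_i/w_i$ is the normalized mode. Its
long-wavelength part lies along the line $x/w_i=x'/w_{i'}$. By
(\ref{col}) its weight, integrated over $x/w_i$, is
\begin{equation}\label{weight}
G_{ii'}(0)=\Theta\;t_i\,t_{i'}\;\frac{j_i\,j_{i'}^T}{w_iw_{i'}}\,.
\end{equation}
A generic binary mixture thus displays ten correlation lines instead of
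the three of ref.~\cite{Lar13}, and all ratios of their weights are
independent of the profile.

The same holds for the entanglement, which was analyzed for one
component in ref.~\cite{Iso21}. At each frequency the partner and a
channel $i$ are in a Gaussian state with occupations $\cN_*$ and
$\cN_i$, and an anomalous correlation of squared modulus
$\cN_i(\cN_*+1)$. The smallest symplectic eigenvalue of its partial
transpose is $\cN_*+\cN_i+1-[(\cN_*+\cN_i)^2+4\cN_i]^{1/2}$. By
(\ref{law}) the logarithmic negativity \cite{Vid02} tends to
\begin{equation}
\ln\frac{1+t_i^2}{1-t_i^2}\qquad(\omega\to0)\,.
\end{equation}
Whenever $t_s\neq0$, the interior of the black hole is thus entangled
with a sound wave for which there is no horizon.

These effects need not be small. Keep the couplings used in
ref.~\cite{Lar13}, namely $g_{11}=g_{22}$, $g_{12}/g_{11}=0.2$ upstream
and $0.956$ downstream. Introduce a small imbalance
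$\pi_0=(n_1-n_2)/(n_1+n_2)$, with the potentials adjusted to keep the
flow uniform. Then
$\varphi\simeq\frac12\pi_0\,g_{11}(g_{12,u}^{-1}-g_{12,d}^{-1})$, and
eq.~(\ref{Rphi}) gives $R\simeq4\pi_0^2$. An imbalance of $10\%$ already
diverts a few percent of the radiation into sound. Since sound and
polarization travel at different speeds, their correlation lines are
well separated. Comparing their weights would test (\ref{law}) without
any knowledge of the shape of the horizon.

We end with the limits of the analysis. It rests on Bogoliubov theory at
zero temperature. Reading $|S_{i,d2}|^2$ as a stationary flux
presupposes, as usual, that the background is dynamically stable, a
question which we have not addressed. Independence of the profile holds
in the limit $\omega\to0$; at finite frequency the branching does depend
on the width, as (\ref{exact}) shows. Finally, the constancy of $X$
expresses the separate conservation of each species. A coherent coupling
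between the components, or the pumping and losses of a polariton fluid,
break this conservation and are not covered by (\ref{law}).

\end{document}
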